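\documentclass[preprint]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{url}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\renewcommand{\L}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\FF}{\mathcal F}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\m}[1]{\mu_{\Q,#1}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem{pozn}[lem]{Remark}

\begin{document}

\begin{frontmatter}

\title{A short proof of the characterization of self-similarities of cut-and-project sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear map $A$ of $\R^n$ is a self-similarity of a set $\Sigma$ if $A\Sigma\subset\Sigma$. Mas\'akov\'a, Maz\'a\v c and Pelantov\'a determined which non-singular diagonalizable matrices are self-similarities of aperiodic cut-and-project sets, and found the least dimension of a lattice from which such a set can be projected. We give a short self-contained proof of these results. The lattice is obtained, with no case distinction, as a general solution of one linear matrix equation. The same argument covers singular and non-diagonalizable matrices.
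\end{abstract}

\end{frontmatter}

\section{Introduction}

Cut-and-project sets were introduced by Meyer~\cite{Meyer} for the purposes of harmonic analysis. After the discovery of quasicrystals~\cite{Shechtman} they became standard models of aperiodic order, see~\cite{BG}. Such a set is obtained from a lattice in $\R^n\times\R^{s-n}$ by keeping the points whose second component lies in a bounded window and projecting them to $\R^n$.

The linear maps preserving these sets obey arithmetic restrictions. A factor $\eta>1$ with $\eta\Sigma\subset\Sigma$ must be a Pisot or a Salem number, see Meyer~\cite{Meyer}, Lagarias~\cite{Lagarias} and, for recent developments, Bandt and Meyer~\cite{BM}. On the other hand, Pleasants~\cite{Pleas} showed that every finite group of isometries preserves some cut-and-project set. Conditions on the multiplicities of conjugate eigenvalues appear in the work of Kenyon and Solomyak~\cite{KS} on self-affine tilings. Linear maps preserving a lattice together with both factors of $\R^n\times\R^{s-n}$ also enter the description of substitutional cut-and-project sets by Harriss, Koivusalo and Walton~\cite{HKW}.

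Mas\'akov\'a, Maz\'a\v c and Pelantov\'a~\cite{MMP} considered the general problem.

\begin{que}\label{q1}
Which matrices $A\in\R^{n\times n}$ satisfy $A\Sigma\subset\Sigma$ for some cut-and-project set $\Sigma$, and how small can the dimension of the lattice be?
\end{que}

They solved it for non-singular matrices diagonalizable over $\C$ (Theorem~\ref{t:sets} below), after solving the analogous problem for cut-and-project schemes (Theorem~\ref{t:schemes}). Most of their proof is spent on building the lattice. They form elementary schemes from Vandermonde matrices, develop rules for transforming, composing and splitting schemes, treat integer and imaginary quadratic eigenvalues separately, and reach the minimal dimension by a Kronecker product with a specially chosen matrix.

We show that all these constructions can be omitted. A basis $L$ of the lattice has to satisfy a linear equation $(A\oplus B)L=LC$ with an integer matrix $C$. We prove that once an obvious necessary condition on minimal polynomials holds, \emph{a general solution of this equation gives a suitable lattice} (Theorem~\ref{t:generic}). The proof rests on one telescoping sum. What remains is a count of multiplicities. Since Theorem~\ref{t:generic} does not require diagonalizability, we also obtain the answer to Question~\ref{q1} for all matrices (Theorem~\ref{t:all}), which was left open in~\cite{MMP}.

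The reduction to the matrix equation, the necessity of the condition on minimal polynomials and the count of multiplicities follow the ideas of~\cite{MMP}, and are proved here again in a shorter form. Independent real parameters are also used there, within a particular family of lattices. The telescoping sum is a classical device for the Sylvester equation, see e.g.~\cite{Jameson}. Our contribution is the sufficiency part of Theorem~\ref{t:generic} and its use in place of the constructions listed above.

\section{Preliminaries}

We use standard facts on canonical forms of matrices, see~\cite{HJ}. For a square matrix $T$, let $\chi_T$ be its characteristic polynomial and $m_T(\lambda)\geq0$ the multiplicity of $\lambda$ as a root of $\chi_T$. We write $A\oplus B$ for a block diagonal matrix, $T^{-\top}$ for the transpose of $T^{-1}$, and $C_f$ for the companion matrix of a monic polynomial $f$. Real matrices which are similar over $\C$ are similar over $\R$.

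Suppose that the eigenvalues of $T$ are algebraic, and let $\FF(T)$ be the set of their minimal polynomials over $\Q$. The monic rational polynomial of least degree which annihilates $T$ is
$$
\m{T}=\prod_{f\in\FF(T)}f^{e_f},
$$
where $e_f$ is the largest order of a Jordan block of $T$ belonging to a root of $f$. It does not change under similarity or transposition.

A matrix $B$ is \emph{power-bounded} if $\sup_{k\geq0}\|B^k\|<\infty$. This happens exactly when $B$ has no eigenvalue of modulus greater than $1$, and all its Jordan blocks with eigenvalue of modulus $1$ have order $1$.

Apart from linear algebra we need only the density criterion of Kronecker, see~\cite[Chapter~VII, Section~1]{Bourbaki}: \emph{if a subgroup $G$ of $\R^k$ is not dense, then there is a non-zero $\bs y\in\R^k$ such that $\bs y^\top\bs g\in\Z$ for all $\bs g\in G$.}

\section{Cut-and-project schemes and sets}

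Our definitions are those of~\cite{MMP}. Let $1\leq n<s$, and let $\pi_\parallel=(I_n,O)$ and $\pi_\perp=(O,I_{s-n})$ be the projections of $\R^s=\R^n\times\R^{s-n}$ to its factors. A \emph{cut-and-project scheme} of dimension $s$ consists of these projections and a lattice $\L=L\Z^s$, where $L\in\R^{s\times s}$ is non-singular.

\begin{definition}
The scheme, and also the matrix $L$, is called \emph{generic} if $\pi_\parallel$ and $\pi_\perp$ are both injective on $\L$ and $\pi_\perp(\L)$ is dense in $\R^{s-n}$. A \emph{window} is a bounded set $\Omega\subset\R^{s-n}$ with $\overline{\Omega^\circ}=\overline\Omega\neq\emptyset$. A generic scheme and a window determine the \emph{cut-and-project set}
$$
\Sigma(\Omega)=\pi_\parallel(S),\qquad\text{where }\ S=\{\bs l\in\L:\pi_\perp\bs l\in\Omega\}.
$$
\end{definition}

The next two properties are well known~\cite{Moody,BG}. We prove them for completeness.

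\begin{lem}\label{l:standard}
The set $S$ generates the group $\L$, and every point of $\R^n$ lies within a fixed distance $R$ of $\Sigma(\Omega)$.
\end{lem}

\begin{proof}
Let $G$ be the group generated by $S$. The closure of $\pi_\perp(G)$ is a subgroup containing the open set $\Omega^\circ$, so it is all of $\R^{s-n}$. Hence for any $\bs l\in\L$ there is $\bs g\in G$ with $\pi_\perp(\bs l-\bs g)\in\Omega^\circ$. Then $\bs l-\bs g\in S$, and so $\bs l\in G$.

The open sets $U_R=\L-\{(\bs u,\bs y):\|\bs u\|<R,\ \bs y\in\Omega^\circ\}$ increase with $R$ and cover $\R^s$, because $\pi_\perp(\L)$ is dense. As $\R^s/\L$ is compact, $U_R=\R^s$ for some $R$. Finally, $(\bs x,\bs0)\in U_R$ means that $\bs x+\bs u\in\Sigma(\Omega)$ for some $\bs u$ with $\|\bs u\|<R$.
\end{proof}

\section{Self-similarities of a scheme}

\begin{definition}
A matrix $A\in\R^{n\times n}$ is a \emph{self-similarity of the generic scheme} with lattice $\L=L\Z^s$ if
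\begin{equation}\label{eq:ABC}
(A\oplus B)L=LC
\end{equation}
for some $B\in\R^{(s-n)\times(s-n)}$ and $C\in\Z^{s\times s}$.
\end{definition}

In other words, $A\oplus B$ maps $\L$ into itself. In particular, $A\pi_\parallel(\L)\subset\pi_\parallel(\L)$.

\begin{prop}\label{p:window}
Let $L$ be generic and $A\in\R^{n\times n}$. There is a window $\Omega$ with $A\Sigma(\Omega)\subset\Sigma(\Omega)$ if and only if~\eqref{eq:ABC} holds for an integer matrix $C$ and a power-bounded real matrix $B$.
\end{prop}

\begin{proof}
Given such $B$ and $C$, let $\Omega$ be the closed unit ball of the norm $\bs y\mapsto\sup_{k\geq0}\|B^k\bs y\|$. Then $B\Omega\subset\Omega$, so $A\oplus B$ maps $S$ into itself, and $A\Sigma(\Omega)\subset\Sigma(\Omega)$.

Conversely, let $A\Sigma(\Omega)\subset\Sigma(\Omega)$. Since $S$ generates $\L$, we have $A\pi_\parallel(\L)\subset\pi_\parallel(\L)$. Lifting the images of a basis of $\L$, we obtain a linear map $T$ of $\R^s$ with $T\L\subset\L$ and $\pi_\parallel T=A\pi_\parallel$. Thus $TL=LC$ with an integer matrix $C$, and
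$$
T(\bs x,\bs y)=(A\bs x,\,F\bs x+B\bs y)
$$
for some real matrices $F,B$. As $\pi_\parallel$ is injective on $\L$, we have $TS\subset S$. Hence $F\bs x\in\Omega-B\Omega$ for all $\bs x\in\Sigma(\Omega)$. By Lemma~\ref{l:standard} the linear map $F$ is bounded on the whole of $\R^n$, so $F=O$ and~\eqref{eq:ABC} holds. Now $B$ maps the bounded set $\pi_\perp(S)$ into itself. This set is dense in $\Omega^\circ$, so it contains a basis of $\R^{s-n}$. Therefore $B$ is power-bounded.
\end{proof}

This leads to the second question of~\cite{MMP}.

\begin{que}\label{q2}
Which matrices are self-similarities of a generic scheme, and how small can the dimension of the scheme be?
\end{que}

\section{Minimal polynomials and generic solutions}

We now fix $A,B,C$ and regard~\eqref{eq:ABC} as a linear equation for $L$.

\begin{lem}\label{l:telescope}
Let $A\in\R^{n\times n}$ and $C\in\Z^{s\times s}$ satisfy $\m{A}=\m{C}$. For each non-zero $\bs r\in\Z^s$ there is $X\in\R^{n\times s}$ such that $AX=XC$ and $X\bs r\neq\bs0$.
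\end{lem}

\begin{proof}
Let $\mu(x)=\sum_{k=0}^da_kx^k$, with $a_d=1$, be the common minimal polynomial. For $\bs v\in\R^n$ put $E=\bs v\bs r^\top$ and
$$
X=\sum_{k=1}^d a_k\sum_{i+j=k-1}A^iEC^j .
$$
In $AX-XC$ the inner sums telescope, and we get
$$
AX-XC=\sum_{k=1}^da_k(A^kE-EC^k)=\mu(A)E-E\mu(C)=O.
$$
Moreover, $X\bs r=p(A)\bs v$, where
$$
p(x)=\sum_{k=1}^da_k\sum_{i+j=k-1}(\bs r^\top C^j\bs r)\,x^i
$$
is a rational polynomial with leading term $(\bs r^\top\bs r)x^{d-1}$. Thus $p(A)\neq O$ by the minimality of $d$, and we choose $\bs v$ with $p(A)\bs v\neq\bs0$.
\end{proof}

\begin{thm}\label{t:generic}
Let $A\in\R^{n\times n}$, $B\in\R^{(s-n)\times(s-n)}$ and $C\in\Z^{s\times s}$, and let $A\oplus B$ be similar to $C$. Then~\eqref{eq:ABC} has a generic solution $L$ if and only if
$$
\m{A}=\m{B}=\m{C}.
$$
\end{thm}

\begin{proof}
Let $L$ be a generic solution and $p\in\Z[x]$. Then $p(A)\,\pi_\parallel L=\pi_\parallel L\,p(C)$. The map $\pi_\parallel L$ is onto $\R^n$ and is injective on $\Z^s$. Hence $p(A)=O$ if and only if $p(C)=O$. The same argument with $\pi_\perp$ applies to $B$.

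Conversely, suppose that the three polynomials coincide. Let $L_1,\dots,L_N$ be a basis of the space $\V$ of real solutions of~\eqref{eq:ABC}, and let $\F$ be the field generated by the entries of these matrices. As $\F$ is countable, there are real numbers $t_1,\dots,t_N$ algebraically independent over $\F$. We claim that
\begin{equation}\label{eq:L}
L=t_1L_1+\dots+t_NL_N
\end{equation}
is generic. We use the following property of $L$.
\begin{itemize}
\item[$(*)$] If $P$ is an integer polynomial in the entries of a matrix and $P(M)\neq0$ for some $M\in\V$, then $P(L)\neq0$.
\end{itemize}
Indeed, $P(x_1L_1+\dots+x_NL_N)$ is then a non-zero element of $\F[x_1,\dots,x_N]$.

\emph{Non-singularity.} Since $A\oplus B$ and $C$ are similar, $\V$ contains a non-singular matrix. By $(*)$, $\det L\neq0$.

\emph{Injectivity.} Let $\bs0\neq\bs r\in\Z^s$, and take $X$ from Lemma~\ref{l:telescope}. The matrix $M=\binom{X}{O}$ lies in $\V$ and $\pi_\parallel M\bs r=X\bs r\neq\bs0$. By $(*)$, $\pi_\parallel L\bs r\neq\bs0$. Applying the lemma to $B$ and $C$ and taking $M=\binom OX$, we get $\pi_\perp L\bs r\neq\bs0$ in the same way.

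\emph{Density.} Suppose that $\pi_\perp(L\Z^s)$ is not dense. Kronecker's criterion gives $\bs y\neq\bs0$ such that $\bs r=L^\top\binom{\bs0}{\bs y}$ is an integer vector. Then $\bs r\neq\bs0$ and
\begin{equation}\label{eq:dual}
\pi_\parallel L^{-\top}\bs r=\bs0 .
\end{equation}
Lemma~\ref{l:telescope} for $A^\top$ and $C^\top$ gives $X$ with $A^\top X=XC^\top$ and $X\bs r\neq\bs0$. For small $\varepsilon\neq0$, the matrix $Y=L^{-\top}+\varepsilon\binom XO$ is non-singular and satisfies $(A\oplus B)^\top Y=YC^\top$. Hence $M=Y^{-\top}$ lies in $\V$, and $\pi_\parallel M^{-\top}\bs r=\varepsilon X\bs r\neq\bs0$. By Cramer's rule, the coordinates of $\det(M)\,\pi_\parallel M^{-\top}\bs r$ are integer polynomials in the entries of $M$. So $(*)$ contradicts~\eqref{eq:dual}.
\end{proof}

\section{Answer to Question~\ref{q2}}

Let $A$ be diagonalizable over $\C$, with algebraic eigenvalues. For $f\in\FF(A)$, let $K_f$ be the least integer which is at least as large as each of the multiplicities $m_A(\lambda)$ of the roots $\lambda$ of $f$, and larger than at least one of them. Explicitly,
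$$
K_f=\max\Bigl\{\max_{f(\lambda)=0}m_A(\lambda),\ 1+\min_{f(\lambda)=0}m_A(\lambda)\Bigr\}.
$$
Put
$$
s(A)=\sum_{f\in\FF(A)}K_f\deg f .
$$

\begin{thm}[{\cite[Theorems 11.1 and 12.1]{MMP}}]\label{t:schemes}
A matrix $A\in\R^{n\times n}$ diagonalizable over $\C$ is a self-similarity of some generic scheme if and only if all its eigenvalues are algebraic integers. The least dimension of such a scheme is $s(A)$.
\end{thm}

\begin{proof}
Let~\eqref{eq:ABC} hold with $L$ generic. Then $\chi_A\chi_B=\chi_C$ is a monic integer polynomial, so the eigenvalues of $A$ are algebraic integers. By Theorem~\ref{t:generic}, $\FF(A)=\FF(B)=\FF(C)$. Hence $\chi_C=\prod_{f\in\FF(A)}f^{k_f}$ for some integers $k_f$, and
\begin{equation}\label{eq:mult}
m_A(\lambda)+m_B(\lambda)=k_f\qquad\text{for every root $\lambda$ of $f$.}
\end{equation}
As $f\in\FF(B)$, some root of $f$ has $m_B(\lambda)\geq1$. Therefore $k_f\geq K_f$, and $s\geq s(A)$.

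Conversely, let the eigenvalues of $A$ be algebraic integers. Let $C$ be the direct sum, over $f\in\FF(A)$, of $K_f$ copies of $C_f$. It is a diagonalizable integer matrix of order $s(A)$. Let $B$ be a real matrix, diagonalizable over $\C$, whose eigenvalues are roots of the polynomials $f\in\FF(A)$, with multiplicities
\begin{equation}\label{eq:B}
m_B(\lambda)=K_f-m_A(\lambda)\qquad\text{for every root $\lambda$ of $f$.}
\end{equation}
Such a matrix exists, since these numbers are non-negative and agree at $\lambda$ and $\overline\lambda$. For each $f$ at least one of them is positive, so $\m{A}=\m{B}=\m{C}=\prod_{f\in\FF(A)}f$. The matrices $A\oplus B$ and $C$ are similar, being diagonalizable with the same characteristic polynomial. Theorem~\ref{t:generic} now gives a generic solution of~\eqref{eq:ABC}.
\end{proof}

\section{Answer to Question~\ref{q1}}

The following is the main theorem of~\cite{MMP}, where $A$ is in addition assumed to be non-singular.

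\begin{thm}[{\cite[Theorems 13.1 and 13.7]{MMP}}]\label{t:sets}
Let $A\in\R^{n\times n}$ be diagonalizable over $\C$. A cut-and-project set $\Sigma(\Omega)$ with $A\Sigma(\Omega)\subset\Sigma(\Omega)$ exists if and only if the following conditions hold.
\begin{itemize}
\item[$(\mathfrak P1)$] All eigenvalues of $A$ are algebraic integers.
\item[$(\mathfrak P2)$] If $\lambda$ is an algebraic conjugate of an eigenvalue of $A$ and $|\lambda|>1$, then $\lambda$ is an eigenvalue of $A$, and $m_A(\lambda)\geq m_A(\nu)$ for all conjugates $\nu$ of $\lambda$, with strict inequality for at least one $\nu$.
\end{itemize}
The least dimension of a lattice giving such a set is $s(A)$.
\end{thm}

\begin{proof}
By the definition of $K_f$, condition $(\mathfrak P2)$ says precisely that
\begin{equation}\label{eq:P2}
m_A(\lambda)=K_f\qquad\text{whenever $f\in\FF(A)$, $f(\lambda)=0$ and $|\lambda|>1$.}
\end{equation}

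Let $A\Sigma(\Omega)\subset\Sigma(\Omega)$. By Proposition~\ref{p:window}, equation~\eqref{eq:ABC} holds with $B$ power-bounded. Theorem~\ref{t:schemes} gives $(\mathfrak P1)$ and $s\geq s(A)$. If $\lambda$ is a root of $f\in\FF(A)$ with $|\lambda|>1$, then $m_B(\lambda)=0$, and~\eqref{eq:mult} yields $m_A(\lambda)=k_f\geq K_f\geq m_A(\lambda)$. This is~\eqref{eq:P2}.

Conversely, assume $(\mathfrak P1)$ and~\eqref{eq:P2}, and take the scheme of dimension $s(A)$ from the proof of Theorem~\ref{t:schemes}. By~\eqref{eq:B} and~\eqref{eq:P2}, the diagonalizable matrix $B$ has no eigenvalue of modulus greater than $1$. So it is power-bounded, and Proposition~\ref{p:window} provides the window.
\end{proof}

\begin{pozn}
Let $A$ be non-singular and satisfy $(\mathfrak P1)$ and $(\mathfrak P2)$. A non-cyclotomic $f\in\FF(A)$ has a root of modulus greater than $1$ by~\cite{Kronecker}, so $K_f$ is just the largest multiplicity of a root of $f$. This is how the minimal dimension is written in~\cite{MMP}.
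\end{pozn}

The proof gives a construction: write down $C$ and $B$, solve the linear system~\eqref{eq:ABC}, take the solution~\eqref{eq:L}, and use the ball from Proposition~\ref{p:window} as the window.

\begin{example}
Let $A=\mathrm{diag}(\tau,\tau,\tau')$, where $\tau>\tau'$ are the roots of $f=x^2-x-1$; this matrix is also discussed in~\cite{MMP}. Here $K_f=2$, $B=(\tau')$, and $C=C_f\oplus C_f$ with $C_f=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. The solutions of~\eqref{eq:ABC} are
$$
L=\begin{pmatrix}
t_1&t_1\tau&t_2&t_2\tau\\
t_3&t_3\tau&t_4&t_4\tau\\
t_5&t_5\tau'&t_6&t_6\tau'\\
t_7&t_7\tau'&t_8&t_8\tau'
\end{pmatrix}.
$$
Any algebraically independent real numbers $t_1,\dots,t_8$ give a generic scheme of the least possible dimension $4$, and $A$ maps $\Sigma([-1,1])$ into itself.
\end{example}

\section{Non-diagonalizable matrices}

Proposition~\ref{p:window} and Theorem~\ref{t:generic} hold for every matrix $A$. To treat the general case it is therefore enough to count Jordan blocks instead of eigenvalues. Let $m_T(\lambda,j)$ be the number of Jordan blocks of $T$ of order $j$ with eigenvalue $\lambda$. Suppose that $\m{A}=\prod_{f\in\FF(A)}f^{e_f}$. For $1\leq j\leq e_f$, let $K_{f,j}$ be the least integer which is at least as large as each of the numbers $m_A(\lambda,j)$ with $f(\lambda)=0$ and, when $j=e_f$, is also larger than at least one of them.

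\begin{thm}\label{t:all}
A matrix $A\in\R^{n\times n}$ is a self-similarity of some generic scheme if and only if it satisfies $(\mathfrak P1)$. It maps some cut-and-project set into itself if and only if, in addition, $m_A(\lambda,j)=K_{f,j}$ for every $f\in\FF(A)$, every root $\lambda$ of $f$ and every $j\leq e_f$ such that
\begin{equation}\label{eq:bad}
|\lambda|>1,\qquad\text{or}\qquad|\lambda|=1\ \text{ and }\ j\geq2 .
\end{equation}
In both cases the least dimension of the lattice is $\sum_{f\in\FF(A)}\sum_{j=1}^{e_f}jK_{f,j}\deg f$.
\end{thm}

\begin{proof}
Let~\eqref{eq:ABC} hold with $L$ generic. Then $(\mathfrak P1)$ follows as before, and $\m{A}=\m{B}=\m{C}$. By the rational canonical form, $C$ is similar to a direct sum of companion matrices $C_{f^j}$ with $f\in\FF(A)$ and $j\leq e_f$, each taken some number $k_{f,j}\geq0$ of times. The Jordan form of $C_{f^j}$ consists of one block of order $j$ for each root of $f$. Hence
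\begin{equation}\label{eq:multj}
m_A(\lambda,j)+m_B(\lambda,j)=k_{f,j}\qquad\text{for every root $\lambda$ of $f$.}
\end{equation}
As $\m{B}=\m{A}$, some root of $f$ has $m_B(\lambda,e_f)\geq1$. Thus $k_{f,j}\geq K_{f,j}$ for all $j$, which bounds the dimension from below. If $A$ maps a cut-and-project set of this scheme into itself, then $B$ can be taken power-bounded. For pairs satisfying~\eqref{eq:bad} we then have $m_B(\lambda,j)=0$, and so $m_A(\lambda,j)=k_{f,j}\geq K_{f,j}\geq m_A(\lambda,j)$.

Conversely, assume $(\mathfrak P1)$. Let $C$ be the above direct sum with $k_{f,j}=K_{f,j}$, and let $B$ be a real matrix whose Jordan blocks are exactly those prescribed by~\eqref{eq:multj}. Then $A\oplus B$ is similar to $C$. For each $f$, the matrix $B$ has a block of order $e_f$ at some root of $f$, so $\m{A}=\m{B}=\m{C}$. Theorem~\ref{t:generic} gives a generic scheme of the stated dimension. Under the additional condition, $B$ has no block of type~\eqref{eq:bad}. It is then power-bounded, and Proposition~\ref{p:window} applies.
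\end{proof}

\begin{example}
The matrix $\left(\begin{smallmatrix}\tau&1\\0&\tau\end{smallmatrix}\right)$ maps into itself a cut-and-project set obtained from a lattice of dimension $4$. The shear $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ is a self-similarity of a generic scheme of dimension $4$, but of no cut-and-project set, since $m_A(1,2)=1$ and $K_{x-1,2}=2$.
\end{example}

\section{Comments}

The classical cases can be read off from Theorem~\ref{t:sets}. For $A=\eta I_n$ with $\eta>1$, the conditions say that $\eta$ is a Pisot or a Salem number of degree $d\geq2$, and then $s(A)=nd$, in agreement with~\cite{Lagarias}. For a planar rotation of order $r\geq3$ we get $s(A)=\phi(r)$, where $\phi$ is Euler's function, except for $r=3,4,6$, where $s(A)=4$.

Almost all tuples $(t_1,\dots,t_N)$ are algebraically independent over $\F$. Hence if~\eqref{eq:ABC} has one generic solution, then almost all of its solutions are generic. Our lattices have transcendental coordinates. If one wants coordinates in the splitting field of the eigenvalues, the direct sums of Vandermonde schemes of~\cite{MMP} remain useful, although their dimension need not be minimal.

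For schemes, the existence problem with a non-diagonalizable matrix is also treated in the thesis~\cite{Thesis}. Its abstract announces a construction for an arbitrary linear map, and the minimal dimension for diagonalizable ones. We have not found the criterion for sets or the dimension formula of Theorem~\ref{t:all} in the literature.

\end{document}
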